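\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\ii}{\mathfrak i}
\newcommand{\jj}{\mathfrak j}
\newcommand{\bb}{\mathfrak b}
\newcommand{\uu}{\mathfrak u}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
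\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Closed $G_2$-Eigenforms on Homogeneous Spaces]
{Nonexistence of Closed $G_2$-Eigenforms on Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homogeneous closed $G_2$-structure which is an eigenform of
its own Hodge Laplacian is torsion-free, and hence flat. This settles the
existence problem for closed $G_2$-eigenforms on all Lie groups and all
homogeneous spaces. Freibert and Salamon had settled it for Lie algebras with
a nilpotent ideal of codimension one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A closed $G_2$-structure on a seven-manifold is a closed positive three-form
$\varphi$. It determines a metric, and therefore a Hodge Laplacian
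$\Delta_\varphi=dd^*+d^*d$. The Laplacian flow of Bryant \cite{Bryant2006}
and its solitons are defined by
\begin{equation*}
 \frac{\partial\varphi}{\partial t}=\Delta_\varphi\varphi,
 \qquad
 \Delta_\varphi\varphi=\lambda\varphi+\mathcal L_X\varphi.
\end{equation*}
A soliton with $X=0$ is called a \emph{closed $G_2$-eigenform}. Such a
structure evolves by scaling alone, as an Einstein metric does under the Ricci
flow. Eigenforms are also the case with parameter zero in Bryant's family of
quadratic closed $G_2$-structures; see \cite{Ball2023,Bryant2006}.

On a compact manifold every closed eigenform is torsion-free
\cite{Bryant2006,LotayWei2017}. On noncompact homogeneous spaces there are
many Laplacian solitons \cite{Lauret2017}, and it is an open problem whether
an eigenform with nonzero torsion occurs among them; see the discussion in
\cite{FreibertSalamon2022}. Freibert and Salamon \cite{FreibertSalamon2022}
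proved that no Lie algebra with a nilpotent ideal of codimension one carries
such a structure. For the parallel problem about Einstein metrics,
Fern\'andez, Fino and Manero \cite{FFM2015} proved that a left-invariant
closed $G_2$-structure on a solvable Lie group is Einstein only when it is
flat.

We call $(M,\varphi)$ \emph{homogeneous} if $M$ is connected and the
diffeomorphisms preserving $\varphi$ act transitively. Our main result solves
the eigenform problem in this generality, with no assumption on the transitive
group or on the isotropy.

\begin{theorem}\label{thm:main}
Let $(M,\varphi)$ be a homogeneous closed $G_2$-structure such that
\begin{equation*}
 \Delta_\varphi\varphi=\lambda\varphi
\end{equation*}
for some $\lambda\in\R$. Then $\lambda=0$, the structure is torsion-free, and
its metric is flat. In particular, no Lie group carries a left-invariant
closed $G_2$-eigenform with nonzero torsion.
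\end{theorem}

The proof starts from an idea of Chen, Chen and Zhu \cite{CCZ2026a}. They
found a sum-of-squares inequality between the differential of a two-form and
the moment-map part of the Ricci operator. They applied it to the
codifferential of the torsion of a generalized nilsoliton, and later allowed a
positive semidefinite Killing form \cite{CCZ2026b}. We apply their inequality
to $d^*\varphi$. The eigenform equation forces equality in it whenever the
Killing form is positive semidefinite. This excludes all completely solvable
groups at once. A transitive group outside this class has a rigid nilradical,
and we exclude the remaining possibilities by means of a closed four-form. The
result of \cite{FreibertSalamon2022} is not used.

Section~\ref{sec:eigenforms} collects the equations of a homogeneous
eigenform. The Hodge--Ricci argument is given in
Section~\ref{sec:hodge-ricci}, and the restrictions on small ideals and
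coassociative subalgebras in Section~\ref{sec:ideals}. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:nonexistence}.
Section~\ref{sec:examples} gives a consequence for the flow and an example
showing that the condition $X=0$ is needed.

\section{Homogeneous eigenforms and the Ricci identity}\label{sec:eigenforms}

Our sign conventions are those of \cite{Bryant2006}. The monomials
$e^{i_1\cdots i_k}$ of an orthonormal coframe have unit length, and vectors
are identified with one-forms by the metric. In an adapted coframe,
$\vol=e^{1\cdots7}$ and
\begin{equation}\label{eq:model}
 \varphi=e^{123}+\sum_{\alpha=1}^3e^\alpha\wedge\omega_\alpha,
 \qquad
 \psi=*\varphi=e^{4567}+\sum_{\mathrm{cyc}}e^{\beta\gamma}\wedge\omega_\alpha,
\end{equation}
where $(\alpha,\beta,\gamma)$ runs over the cyclic permutations of $(1,2,3)$
and
\begin{equation*}
 \omega_1=e^{45}+e^{67},\qquad
 \omega_2=e^{46}-e^{57},\qquad
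 \omega_3=-e^{47}-e^{56}.
\end{equation*}
For $x\ne0$, the form $\iota_x\varphi$ has kernel $\R x$, and
\begin{equation}\label{eq:contraction}
 \iota_x\varphi\wedge\varphi=2*\iota_x\varphi,
 \qquad
 \iota_x\varphi\wedge\iota_x\varphi\wedge\varphi=6|x|^2\vol.
\end{equation}

A four-plane is \emph{coassociative} if $\varphi$ vanishes on it. We use the
following standard facts \cite{Bryant2006,HarveyLawson1982}. Any orthonormal
pair can be taken as $e_1,e_2$. If the pair is orthogonal to a coassociative
plane $C$, one can also arrange that $C=\langle e_4,\ldots,e_7\rangle$. A
three-plane $\jj$ with $\varphi|_\jj=0$ lies in a unique coassociative plane,
namely $\{y:(\iota_y\varphi)|_\jj=0\}$. Every element of
$\g_2\subset\Lambda^2$ has, in some adapted coframe, the form
\begin{equation}\label{eq:normal-form}
 a\,e^{23}+b\,e^{45}+c\,e^{67},\qquad a+b+c=0.
\end{equation}

For a two-form $\alpha$, define a positive semidefinite endomorphism by
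$\langle T_\alpha x,y\rangle=\langle\iota_x\alpha,\iota_y\alpha\rangle$.

\subsection{The eigenform equations}\label{subsec:equations}

The torsion of a closed $G_2$-structure is the two-form $\tau=d^*\varphi$. It
takes values in $\g_2$ and satisfies
\begin{equation}\label{eq:torsion}
 d\psi=\tau\wedge\varphi=-*\tau,\qquad
 \tau\wedge\psi=0,\qquad
 \Delta_\varphi\varphi=d\tau,\qquad
 \langle d\tau,\varphi\rangle=|\tau|^2.
\end{equation}
With $j(\gamma)(x,y)=*(\iota_x\varphi\wedge\iota_y\varphi\wedge\gamma)$, its
Ricci tensor is
\begin{equation}\label{eq:bryant}
 \frac14|\tau|^2g-\frac14\,j\Bigl(d\tau-\frac12*(\tau\wedge\tau)\Bigr);
\end{equation}
see \cite[Section~4.6]{Bryant2006}.

For an eigenform, \eqref{eq:torsion} gives $|\tau|^2=7\lambda$. If
$\lambda\ne0$, a rescaling makes $\lambda=1$. \emph{From here to the end of
Section~\ref{subsec:nonsolvable} we assume that $\varphi$ is homogeneous and
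that}
\begin{equation}\label{eq:eigenform}
 d\tau=\varphi,
\end{equation}
and we derive a contradiction. We write $T=T_\tau$.

\begin{lemma}\label{lem:ricci}
One has
\begin{equation}\label{eq:ricci}
 |\tau|^2=7,\qquad
 \Ric=-\frac32\Id+\frac12T,\qquad
 2\tr(T\Ric)=7=|d\tau|^2.
\end{equation}
Moreover, the four-form $\Theta=\psi-\frac12\tau\wedge\tau$ is closed.
\end{lemma}

\begin{proof}
Write $\tau$ in the form \eqref{eq:normal-form}, so that $a^2+b^2+c^2=7$.
Then $T=\diag(0,a^2,a^2,b^2,b^2,c^2,c^2)$. The tensor
$j(*(\tau\wedge\tau))$ is invariant under the maximal torus fixing $\tau$, so
it is diagonal and scalar on each of the three planes. Its entries on $e_1$
and $e_2$ are
\begin{equation*}
 4(ab+bc+ca)=-2|\tau|^2,\qquad 4bc=4a^2-2|\tau|^2,
\end{equation*}
and the other entries follow by permuting $a,b,c$. Thus
$j(*(\tau\wedge\tau))=4T-2|\tau|^2\Id$. Since $j(\varphi)=6g$, the formula
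for $\Ric$ follows from \eqref{eq:bryant}.

Next, $\tr T=14$, and $a+b+c=0$ gives
$\tr T^2=2(a^4+b^4+c^4)=(a^2+b^2+c^2)^2=49$. Hence
$2\tr(T\Ric)=-42+49=7$. Finally,
$d\Theta=\tau\wedge\varphi-\tau\wedge d\tau=0$.
\end{proof}

\subsection{The mean curvature vector}\label{subsec:homogeneous}

After passing to the universal cover, write $M=G/K$, where $G$ is connected,
acts effectively and preserves $\varphi$, and $K$ is compact and connected.
Everything in Sections~\ref{sec:eigenforms}--\ref{sec:ideals} holds for any
such presentation.

Let $\n$ be the nilradical of $\g$. An element of $\kk$ is $\ad$-semisimple,
so if it is $\ad$-nilpotent it is central and hence zero. In particular
$\kk\cap\n=0$, and we fix a reductive decomposition $\g=\kk\oplus\p$ with
$\n\subset\p$. Invariant tensors are regarded as tensors on $\g$ that vanish
as soon as one argument lies in $\kk$. Then $d$ is the Chevalley--Eilenberg
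differential, and
\begin{equation}\label{eq:cartan}
 d\iota_x\alpha+\iota_xd\alpha=\mathcal L_x\alpha,
 \qquad
 (\mathcal L_x\alpha)(y_1,\ldots,y_k)
 =-\sum_r\alpha(y_1,\ldots,[x,y_r],\ldots,y_k).
\end{equation}
By \eqref{eq:eigenform}, commuting elements $x,x'$ satisfy
\begin{equation}\label{eq:commuting}
 \varphi(y,x,x')=-\tau([y,x],x')-\tau(x,[y,x'])
 \qquad\text{for all }y\in\g.
\end{equation}
Also, the exact form $\varphi$ vanishes on every three-dimensional unimodular
subalgebra and on every abelian subalgebra.

The \emph{character} of an ideal $\jj\subset\n$ is the closed invariant
one-form $\chi_\jj(y)=\tr(\ad_y|_\jj)$. Since $\g/\n$ is reductive,
$\theta=\chi_\n$ equals $\tr\ad$. Its dual $H\in\p$ is the mean curvature
vector, and every invariant six-form $\Pi$ satisfies
\begin{equation}\label{eq:divergence}
 d\Pi=-\theta\wedge\Pi.
\end{equation}
For $y\in\p$, let $S_y$ be the symmetric part of the compression of $\ad_y$
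to $\p$. By \cite[Corollary~7.38]{Besse1987},
\begin{equation}\label{eq:besse}
 \Ric=M_\mu-\frac12B-S_H.
\end{equation}
Here $B$ is the Killing form on $\p$, $\mu$ is the $\p$-component of the
bracket, and
\begin{equation}\label{eq:moment}
 \langle M_\mu x,y\rangle
 =-\frac12\sum_i\langle\mu(x,e_i),\mu(y,e_i)\rangle
 +\frac14\sum_{i,j}\langle\mu(e_i,e_j),x\rangle\langle\mu(e_i,e_j),y\rangle.
\end{equation}

\begin{lemma}\label{lem:theta}
The form $\tau$ has rank six, and
\begin{equation}\label{eq:theta}
 \theta\wedge\tau\wedge\tau\wedge\tau=21\vol,
 \qquad
 |\theta|^2\geq\frac{27}{14}.
\end{equation}
Every closed invariant one-form $\eta$ of unit length satisfies
\begin{equation}\label{eq:bochner}
 |\iota_\eta\tau|^2+2|S_\eta|^2=3.
\end{equation}
Consequently, $|\chi_\jj|^2\leq\frac32\dim\jj$ for every ideal
$\jj\subset\n$.
\end{lemma}

\begin{proof}
As in \cite{Bryant2006}, we differentiate the cube of $\tau$. We obtain
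$3\tau\wedge\tau\wedge\varphi=-21\vol$, and \eqref{eq:divergence} gives the
first identity. In the normal form \eqref{eq:normal-form} it reads
$abc\,\theta(e_1)=\frac72$. Under the constraints $a+b+c=0$ and
$a^2+b^2+c^2=7$, the maximum of $(abc)^2$ is $343/54$. This proves
\eqref{eq:theta} and the statement about the rank.

The form $\eta$ has constant length and constant divergence, and
$\nabla\eta=-S_\eta$. Bochner's formula gives
$\langle\Ric\eta,\eta\rangle=-|S_\eta|^2$, which is \eqref{eq:bochner} by
\eqref{eq:ricci}. If $\chi_\jj\ne0$, take $\eta=\chi_\jj/|\chi_\jj|$. Then
$|\chi_\jj|$ is the trace of $S_\eta$ over $\jj$, so
$|\chi_\jj|^2\leq|S_\eta|^2\dim\jj\leq\frac32\dim\jj$.
\end{proof}

\section{The equality case of a Hodge--Ricci inequality}\label{sec:hodge-ricci}

The following identity is the sum of squares of
\cite[Lemma~3.1]{CCZ2026a}, rewritten without a choice of Darboux basis so
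that its equality case can be read off. For a two-form $\alpha$, we denote the
dual bivector by $\alpha^\sharp$.

\begin{lemma}\label{lem:hodge-ricci}
Let $(\g,\mu)$ be a metric Lie algebra with orthonormal basis $\{e_j\}$. For
every $\alpha\in\Lambda^2\g^*$,
\begin{equation}\label{eq:hodge-ricci}
 |d\alpha|^2-2\tr(T_\alpha M_\mu)=\sum_j|\ad_{e_j}\alpha^\sharp|^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $[e_i,e_j]=c_{ij}^me_m$, with summation over repeated indices, and set
\begin{equation*}
 \mathsf U=\sum_{j,m,n}(c_{ji}^m\alpha_{in})^2,\qquad
 \mathsf V=\sum_{i,j,l}(c_{ij}^m\alpha_{ml})^2,\qquad
 \mathsf W=c_{ij}^m\alpha_{ml}\,c_{jl}^n\alpha_{ni}.
\end{equation*}
By \eqref{eq:moment}, $2\tr(T_\alpha M_\mu)=-\mathsf U+\frac12\mathsf V$. We
also have
\begin{equation*}
 (d\alpha)_{ijl}=-c_{ij}^m\alpha_{ml}-c_{jl}^m\alpha_{mi}-c_{li}^m\alpha_{mj},
 \qquad
 (\ad_{e_j}\alpha^\sharp)_{mn}=c_{ji}^m\alpha_{in}+c_{jl}^n\alpha_{ml}.
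\end{equation*}
Squaring gives $|d\alpha|^2=\frac12\mathsf V+\mathsf W$ and
$\sum_j|\ad_{e_j}\alpha^\sharp|^2=\mathsf U+\mathsf W$.
\end{proof}

\begin{proposition}\label{prop:killing}
Suppose that $\kk=0$. Then
\begin{equation}\label{eq:energy}
 \sum_j|\ad_{e_j}\tau^\sharp|^2+\tr(TB)+2|\iota_H\tau|^2=0.
\end{equation}
Consequently, the Killing form of $\g$ is not positive semidefinite.
\end{proposition}

\begin{proof}
We first compute $\tr(TS_H)=-\langle\mathcal L_H\tau,\tau\rangle$. By
\eqref{eq:cartan} and \eqref{eq:eigenform},
$\mathcal L_H\tau=\iota_H\varphi+d\iota_H\tau$. The first term is orthogonal
to $\g_2$. The form $*\tau=-d\psi$ is closed, so \eqref{eq:divergence} gives
\begin{equation*}
 d\iota_H\tau\wedge*\tau=-\theta\wedge\iota_H\tau\wedge*\tau
 =-|\iota_H\tau|^2\vol.
\end{equation*}
Thus $\tr(TS_H)=|\iota_H\tau|^2$. By \eqref{eq:besse} and \eqref{eq:ricci},
\begin{equation*}
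 2\tr(TM_\mu)=|d\tau|^2+\tr(TB)+2|\iota_H\tau|^2,
\end{equation*}
and \eqref{eq:energy} follows from Lemma~\ref{lem:hodge-ricci}.

If $B\geq0$, all three terms in \eqref{eq:energy} are nonnegative. Hence
$\tau^\sharp$ is $\ad$-invariant. Its image $I\subset\g$ is then an ideal, of
codimension one by Lemma~\ref{lem:theta}. Every $\ad_y$ preserves a
nondegenerate bivector on $I$ and acts trivially on $\g/I$. Therefore
$\theta=0$, contrary to \eqref{eq:theta}.
\end{proof}

\section{Ideals and coassociative subalgebras}\label{sec:ideals}

We now prepare for transitive groups whose Killing form has negative
directions. The first lemma uses the restriction of $\tau$ to a
two-dimensional ideal, which is a multi-moment map in the sense of Madsen and
Swann \cite{MadsenSwann2012}.

\subsection{Ideals of dimension one and two}\label{subsec:small-ideals}

\begin{lemma}\label{lem:plane}
Let $\ii\subset\n$ be a two-dimensional ideal with orthonormal basis
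$z_1,z_2$. Put $\chi=\chi_\ii$ and $\nu=\tau(z_1,z_2)$. Then
\begin{equation}\label{eq:plane}
 \varphi(z_1,z_2,\cdot)=-\nu\chi,
 \qquad
 \langle\theta+\chi,\chi\rangle=1.
\end{equation}
If $\theta=c\chi$, then $c>2$ and $\nu^2>3$.
\end{lemma}

\begin{proof}
The ideal is abelian, so the first identity is \eqref{eq:commuting}. Choose an
adapted basis with $e_1=z_1$ and $e_2=z_2$. Then $e^3=-\nu\chi$, and in
particular $\nu^2|\chi|^2=1$.

Put $\iota=\iota_{e_2}\iota_{e_1}$. By \eqref{eq:cartan},
$d\iota\psi=\chi\wedge\iota\psi+\iota d\psi$. The invariant six-form
$\Pi=\iota\psi\wedge\psi$ equals $2*e^3$, and
\begin{equation*}
 d\Pi=\chi\wedge\Pi+\iota d\psi\wedge\psi+\iota\psi\wedge d\psi
 =\chi\wedge\Pi+2\,\omega_3\wedge d\psi.
\end{equation*}
Since $\tau$ is orthogonal to $\iota_{e_3}\varphi=e^{12}+\omega_3$, we have
$\omega_3\wedge d\psi=-\langle\omega_3,\tau\rangle\vol=\nu\vol$. Now
\eqref{eq:divergence} gives $(\theta+\chi)(e_3)=-\nu$, which is the second
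identity.

If $\theta=c\chi$, then $\nu^2=1+c$ and $|\theta|^2=c^2/(1+c)$. The bound
$|\chi|^2\leq3$ gives $c\geq-\frac23$. On the interval $[-\frac23,2]$ one has
$c^2/(1+c)\leq\frac43<\frac{27}{14}$. Hence $c>2$ by \eqref{eq:theta}.
\end{proof}

\begin{lemma}\label{lem:central}
Suppose that $\kk=0$, and let $\ii\subset\n$ be an ideal such that
$[y,z]=\theta(y)Pz$ for all $y\in\g$ and $z\in\ii$, where
$P\in\operatorname{End}(\ii)$. Then $\dim\ii\ne2$. If $\ii$ is spanned by a
unit vector $z$, then
\begin{equation}\label{eq:line}
 (1+2P)\,\varphi(z,H,\iota_z\tau)=3.
\end{equation}
\end{lemma}

\begin{proof}
For $z,z'\in\ii$, define $b(z,z')=\varphi(z',H,\iota_z\tau)$. By
\eqref{eq:contraction},
$\theta\wedge\iota_z\tau\wedge\iota_{z'}\varphi\wedge\varphi=2b(z,z')\vol$.
By \eqref{eq:cartan},
\begin{equation*}
 d\iota_z\tau=\theta\wedge\iota_{Pz}\tau-\iota_z\varphi,
 \qquad
 d\iota_z\varphi=\theta\wedge\iota_{Pz}\varphi.
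\end{equation*}
Applying \eqref{eq:divergence} to
$\iota_z\tau\wedge\iota_z\varphi\wedge\varphi$, we obtain
\begin{equation}\label{eq:b}
 b(z,z)+b(Pz,z)+b(z,Pz)=3|z|^2.
\end{equation}
This proves \eqref{eq:line}.

Suppose that $\dim\ii=2$, and take $e_1,e_2\in\ii$. Since
$\chi_\ii=(\tr P)\theta$, equation \eqref{eq:plane} gives
$H=-e_3/(\nu\tr P)$. Using \eqref{eq:model}, we find
$b(z,z')=\langle z,z'\rangle/\tr P$. The trace of \eqref{eq:b} is then
$(2+2\tr P)/\tr P=6$. Hence $\theta=2\chi_\ii$, contrary to
Lemma~\ref{lem:plane}.
\end{proof}

\subsection{Coassociative subalgebras}\label{subsec:coassociative}

A \emph{coassociative subalgebra} is a coassociative plane $C\subset\p$ with
$[C,C]\subset C$. Let $A$ be its orthogonal complement in $\p$, and choose an
adapted basis with $A=\langle e_1,e_2,e_3\rangle$. We split the torsion along
$A\oplus C$, as is usual for coassociative fibrations \cite{Donaldson2017}.
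The condition $\tau\wedge\psi=0$ says that
\begin{equation}\label{eq:split}
 \tau=\sum_{\mathrm{cyc}}t_\alpha\Bigl(e^{\beta\gamma}-\frac12\omega_\alpha\Bigr)
 +\tau_-+\sum_\alpha e^\alpha\wedge v_\alpha,
 \qquad
 \sum_\alpha v_\alpha\wedge\omega_\alpha=0,
\end{equation}
where $\tau_-\in\Lambda^2C^*$ is anti-self-dual and $v_\alpha\in C^*$. Put
$t=\sum t_\alpha e_\alpha$, $|v|^2=\sum|v_\alpha|^2$ and $\tau_C=\tau|_C$. For
$y\in\g$, let $\tr_C(y)=\sum_{i=4}^7\langle[y,e_i],e_i\rangle$.

\begin{lemma}\label{lem:coassociative}
Let $C$ be a coassociative subalgebra.
\begin{enumerate}
\item[(i)] For $y\in A$, one has $\langle t,y\rangle=\tr_C(y)$.
\item[(ii)] If $C$ is unimodular and is normalized by some $Z\in\g$ with
$\tr_C(Z)\ne0$, then $\Theta|_C=0$.
\item[(iii)] If $\Theta|_C=0$, then $\tau_C\wedge\tau_C=2e^{4567}$ and
\begin{equation}\label{eq:budget}
 |t|^2\geq4,\qquad 2|t|^2+|v|^2=9,\qquad |\tau_C|^2\leq\frac52.
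\end{equation}
If in addition $v=0$, then $|t|^2=\frac92$ and $\theta(t)=\frac72$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Evaluate $d\psi=\tau\wedge\varphi$ on $(e_\alpha,e_4,\ldots,e_7)$. The
form $\psi$ has no component in $A^*\otimes\Lambda^3C^*$, so the left side is
$-\tr_C(e_\alpha)$. The right side is $-t_\alpha$.

(ii) Since $\Theta$ is closed,
$-\tr_C(Z)\,\Theta|_C=d\bigl((\iota_Z\Theta)|_C\bigr)$. An exact top-degree
form on a unimodular Lie algebra is zero.

(iii) The hypothesis means that $\tau_C\wedge\tau_C=2e^{4567}$, that is,
$\frac12|t|^2-|\tau_-|^2=2$. On the other hand,
$7=|\tau|^2=\frac32|t|^2+|\tau_-|^2+|v|^2$. This gives the first two
relations in \eqref{eq:budget}, and $|\tau_C|^2=|t|^2-2$ gives the third. If
$v=0$, the cube of $\tau$ is $6*t$, and \eqref{eq:theta} gives
$\theta(t)=\frac72$.
\end{proof}

\begin{lemma}\label{lem:two-closed}
Let $C$ be a coassociative subalgebra with $\Theta|_C=0$. Then there are no
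two linearly independent closed invariant one-forms vanishing on $C$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $e^1$ and $e^2$ are closed. By
Lemma~\ref{lem:coassociative}(i) and the Cauchy--Schwarz inequality,
$t_\alpha^2\leq4|S_{e_\alpha}|^2$. Adding the equations \eqref{eq:bochner} for
$e^1$ and $e^2$, we obtain
\begin{equation*}
 6\geq\frac32(t_1^2+t_2^2)+2t_3^2+|v_1|^2+|v_2|^2
 \geq\frac32|t|^2+|v_1|^2+|v_2|^2.
\end{equation*}
Since $|t|^2\geq4$, it follows that $|t|^2=4$ and $v_1=v_2=0$. Then $v_3=0$ by
\eqref{eq:split}. This contradicts $2|t|^2+|v|^2=9$.
\end{proof}

\begin{lemma}\label{lem:dilation}
Let $C$ be a unimodular coassociative subalgebra and $\jj\subset C$ a
three-dimensional abelian subalgebra. Suppose that $Z\in\g$ satisfies
$[Z,C]\subset\jj$ and $\ad_Z|_\jj=\frac12\Id$. Let $Z_A$ be its
$A$-component. Then $\Theta|_C=0$ and
\begin{equation}\label{eq:dilation}
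 (\iota_{Z_A}\varphi)|_\jj=-\tau|_\jj,\qquad
 v=0,\qquad t=3Z_A,\qquad \theta(Z_A)=\frac76.
\end{equation}
\end{lemma}

\begin{proof}
We have $\tr_C(Z)=\frac32$, so $\Theta|_C=0$. The function $\tr_C$ vanishes on
$\kk$ and on $C$, and therefore $\langle t,Z_A\rangle=\frac32$.

The first identity in \eqref{eq:dilation} follows from \eqref{eq:commuting}.
It shows that $\tau_C+(\iota_{Z_A}\varphi)|_C$ vanishes on a hyperplane of
$C$. The square of this form is therefore zero:
\begin{equation*}
 2-2\langle t,Z_A\rangle+2|Z_A|^2=0.
\end{equation*}
Thus $|Z_A|^2=\frac12$, and the Cauchy--Schwarz inequality gives
$|t|^2\geq\frac92$. By \eqref{eq:budget} equality holds, so $v=0$ and
$t=3Z_A$. The last identity follows from $\theta(t)=\frac72$.
\end{proof}

\subsection{Heisenberg ideals}\label{subsec:heisenberg}

We write $\h_3$ and $\h_5$ for the Heisenberg algebras of dimensions three and
five.

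\begin{lemma}\label{lem:heisenberg}
Let $\h\subset\n$ be an ideal of $\g$ isomorphic to $\h_3$, with center
$\R z$, and let $\pi$ be the representation of $\g$ on $\h/\R z$. Assume that
either $\n=\h$, or $\g$ is solvable and $\n=\h\oplus\R w$ with $w$ central in
$\n$. Then $\pi(\g)$ is not abelian.
\end{lemma}

\begin{proof}
Since $\varphi|_\h=0$, the ideal lies in a coassociative plane $C$, which is a
subalgebra. The form $\beta=(\iota_z\tau)|_\h$ descends to $\h/\R z$. For
$x\in\h/\R z$, equation \eqref{eq:commuting} gives
\begin{equation}\label{eq:heisenberg}
 \eta_x(y):=\varphi(y,z,x)=-\beta(\pi(y)x)-\tr\pi(y)\,\beta(x).
\end{equation}
The forms $\eta_x$ span a two-dimensional space and vanish on $C+\kk$. In
particular $\beta\ne0$.

Suppose that $\pi(\g)$ is abelian. Then the $\eta_x$ are closed, hence
invariant. An abelian subalgebra of $\mathfrak{gl}_2(\R)$ has dimension at
most two, and it contains $\Id$ if equality holds. Therefore
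$\dim\pi(\g)=2$, and the common kernel of the $\eta_x$ is $\ker\pi$. It
follows that $\chi=\chi_\h=2\tr\pi$ is nonzero and vanishes on $C$.

Fix a basis $h_1,h_2,h_3$ of $\h$ and put $\gamma(y)=\Theta(y,h_1,h_2,h_3)$.
Since $\h$ is a unimodular ideal, $d\Theta=0$ gives
\begin{equation}\label{eq:gamma}
 \gamma([y,y'])+\chi(y)\gamma(y')-\chi(y')\gamma(y)=0.
\end{equation}
If $\n=\h$, choose $y$ with $\chi(y)\ne0$ whose image in $\g/\n$ is central.
Then \eqref{eq:gamma} shows that $\gamma|_C=0$. In the other case, $y'=w$
gives $\theta(y)\gamma(w)=0$ for all $y$. Hence $\gamma$ vanishes on
$\n\supset[\g,\g]$, and \eqref{eq:gamma} again gives $\gamma|_C=0$. In both
cases $\Theta|_C=0$, contrary to Lemma~\ref{lem:two-closed}.
\end{proof}

\section{Nonexistence of homogeneous eigenforms}\label{sec:nonexistence}

We use the classification of nilpotent Lie algebras of dimension at most five,
in the notation of \cite{deGraaf2007}. In dimension four the algebras are
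$\R^4$, $\h_3\oplus\R$ and the filiform algebra $L_{4,3}$. In dimension five
there are nine, namely $L_{5,3}$, $L_{5,5}$, $L_{5,6}$, $L_{5,7}$ and
\begin{equation}\label{eq:list}
 \R^5,\qquad \h_3\oplus\R^2,\qquad \h_5,\qquad L_{5,8},\qquad L_{5,9}.
\end{equation}
Here $L_{5,8}$ has the brackets $[x_1,x_2]=x_4$ and $[x_1,x_3]=x_5$, and
$L_{5,9}$ is free three-step nilpotent on two generators.

Every derivation of $L_{4,3}$, $L_{5,3}$, $L_{5,5}$, $L_{5,6}$ or $L_{5,7}$ has
real eigenvalues, because it preserves a complete flag in the abelianization.
For the filiform algebras $L_{4,3}$, $L_{5,6}$ and $L_{5,7}$, the flag comes
from the centralizer of the second center. For $L_{5,3}$ and $L_{5,5}$, it
comes from the second center and the centralizer of the derived algebra.

\subsection{The solvable case}\label{subsec:solvable}

\begin{proposition}\label{prop:solvable}
There is no solvable subalgebra $\mathfrak r\subset\g$ with
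$\mathfrak r+\kk=\g$.
\end{proposition}

\begin{proof}
Suppose that $\mathfrak r$ exists. By Lie's theorem, the elements of
$[\mathfrak r,\mathfrak r]$ are $\ad$-nilpotent, so
$[\mathfrak r,\mathfrak r]\cap\kk=0$. A complement of $\mathfrak r\cap\kk$ in
$\mathfrak r$ containing $[\mathfrak r,\mathfrak r]$ is a solvable subalgebra
complementary to $\kk$. Restricting $\varphi$ to it gives a left-invariant
solution of \eqref{eq:eigenform} on a solvable Lie group. We may therefore
assume that $\g$ is solvable and $\kk=0$.

By Proposition~\ref{prop:killing}, some $\ad_{y_0}$ has a nonreal eigenvalue.
This eigenvalue occurs on $\n$, since $[\g,\g]\subset\n$. The nilradical is
the common kernel of the weights of $\g$ on $\n$, so
$\dim\g/\n\leq\dim\n$. Since $\theta\ne0$, we have $4\leq\dim\n\leq6$.

\smallskip\noindent\emph{Case $\dim\n=4$.}
If $\n=\R^4$, then $C=\n$ is coassociative, and $\Theta|_C=0$ by
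Lemma~\ref{lem:coassociative}(ii). All one-forms vanishing on $\n$ are closed,
contrary to Lemma~\ref{lem:two-closed}.

Otherwise $\n=\h_3\oplus\R$. Let $\R z=[\n,\n]$. The algebra $\g$ acts on
$\n/\R z$ by commuting operators, and the center of $\n$ gives an invariant
line there. The nonreal eigenvalues of $\ad_{y_0}$ give an invariant
complementary plane. Its preimage is an ideal $\h\cong\h_3$ for which
$\pi(\g)$ is abelian. This contradicts Lemma~\ref{lem:heisenberg}.

\smallskip\noindent\emph{Case $\dim\n=5$.}
Now $\n$ is one of the algebras \eqref{eq:list}. In a suitable adapted basis,
$\varphi|_\n=e^3\wedge\omega_3$. This form is exact, nonzero and
indecomposable. Every exact three-form on $\R^5$, $\h_3\oplus\R^2$ or $\h_5$
is zero or decomposable, so these three algebras do not occur.

In the two remaining algebras the center $\ii$ is two-dimensional. For
$L_{5,9}$, the traces of a derivation on the three layers are in the ratio
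$1:1:3$. Hence $\theta=\frac53\chi_\ii$, contrary to Lemma~\ref{lem:plane}.

For $L_{5,8}$, the abelian ideal $C=\langle x_2,x_3,x_4,x_5\rangle$ is
characteristic, and it is coassociative. Let $\chi_1$ be the character of $\g$
on $\n/C$. The bracket relations give
\begin{equation*}
 \chi_C=2\chi_\ii-2\chi_1,\qquad \theta=\chi_1+\chi_C.
\end{equation*}
If $\chi_C=0$, then $\theta=\chi_\ii$, contrary to Lemma~\ref{lem:plane}. If
$\chi_C\ne0$, then $\Theta|_C=0$, and the one-forms vanishing on $\n$
contradict Lemma~\ref{lem:two-closed}.

\smallskip\noindent\emph{Case $\dim\n=6$.}
Here $\n=\ker\theta$. Let $\ii$ be the center of $\n$. For $z,z'\in\ii$, the
form $\varphi(z,z',\cdot)$ is a multiple of $\theta$ by \eqref{eq:commuting}.
Since $\iota_z\varphi$ has kernel $\R z$ for $z\ne0$, it follows that
$\dim\ii\leq2$. By Lemma~\ref{lem:central}, $\ii=\R z$.

The five-dimensional algebra $\mathfrak m=\n/\R z$ has a derivation with a
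nonreal eigenvalue, so it appears in \eqref{eq:list}. The form
$(\iota_z\varphi)|_\n=-d(\iota_z\tau)|_\n$ descends to an exact two-form on
$\mathfrak m$. It has rank four, since $\iota_z\varphi$ is nondegenerate on
$\g/\R z$. The kernel of an exact two-form contains the center, so
$\mathfrak m$ has one-dimensional center, and $\mathfrak m=\h_5$. However,
every closed two-form on $\h_5$ has the center in its kernel. The central
extension $\n$ therefore has two-dimensional center, a contradiction.
\end{proof}

\subsection{The nonsolvable case}\label{subsec:nonsolvable}

We return to the original presentation $M=G/K$. Write
$\uu=\g/\n=\mathfrak z\oplus\s$, with $\mathfrak z$ central and $\s$
semisimple, and identify $\kk$ with its image in $\uu$. Put
$m=\dim\s/(\s\cap\kk)$. Since $\theta$ vanishes on $\s+\kk$, we have
$m\leq6-\dim\n$.

The largest ideal $\s'$ of $\s$ contained in $\kk$ is the kernel of the
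orthogonal isotropy representation on $\s/(\s\cap\kk)$. Hence the
complementary ideal $\s_1$ has dimension at most $m(m+1)/2$. In particular
$m\ne1$. Proposition~\ref{prop:solvable} excludes $m=0$, since the radical
would be transitive. It also excludes $m=2$ with $\s_1=\mathfrak{sl}_2(\R)$,
since the radical together with a Borel subalgebra would be transitive. Thus
\begin{equation}\label{eq:m}
 2\leq m\leq6-\dim\n,
 \qquad\text{and}\qquad
 \s_1=\mathfrak{su}(2)\ \text{ if }m=2.
\end{equation}

If $\dim\n\leq1$, then $|\theta|^2\leq\frac32$, contrary to \eqref{eq:theta}.
If $\dim\n=2$, then Lemma~\ref{lem:plane} is violated with $\ii=\n$ and $c=1$.
Only the dimensions three and four remain.

\begin{proposition}\label{prop:four}
The nilradical does not have dimension four.
\end{proposition}

\begin{proof}
Suppose that $\dim\n=4$, so that $m=2$ and $\s_1=\mathfrak{su}(2)$. The
orthogonal complement of $\n$ in $\p$ is $\R H\oplus P$, where the plane $P$
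corresponds to $\s_1/(\s_1\cap\kk)$. Choose $\kappa\in\kk\cap\s_1$ rotating
$P$ with unit speed. It fixes $H$ and acts on $\p$ as an element of $\g_2$.

If $\n=L_{4,3}$, the skew derivation $\ad_\kappa|_\n$ has real eigenvalues, so
it vanishes. Then $\kappa$ has rank two, which is impossible by
\eqref{eq:normal-form}. If $\n=\h_3\oplus\R$, let $\R z=[\n,\n]$. The
representation of $\s_1$ on $\n/\R z$ has an invariant line, so it is trivial.
By \eqref{eq:commuting}, all forms $\varphi(\cdot,z,x)$ with $x\in\n$ are
multiples of $\theta$. This is impossible, because they span a
three-dimensional space.

Thus $C=\n=\R^4$ is coassociative, with $A=\R H\oplus P$. By
Lemma~\ref{lem:coassociative}, $\Theta|_C=0$ and $t=H$. It suffices to prove
that $v=0$, since part (iii) of that lemma then gives both $|H|^2=\frac92$ and
$|H|^2=\frac72$.

The form $(\iota_y\varphi)|_C$ is nonzero for $0\ne y\in P$. By
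\eqref{eq:commuting}, $\s_1$ acts nontrivially on $C$. If $C\cong\mathbb C^2$,
then $\kappa$ rotates $C$ with speed $\frac12$. The mixed component of $\tau$
is a $\kappa$-equivariant map $A\to C^*$, so it vanishes.

Otherwise $C=\jj\oplus\R z$, where $\jj$ is the three-dimensional
representation. Both summands are ideals of $\g$. The character $\chi$ of
$\R z$ vanishes on $\s+\kk$, so it is a multiple of $\theta$. If $\chi=0$, a
suitable lift $Z$ of an element of $\mathfrak z$ satisfies the hypotheses of
Lemma~\ref{lem:dilation}, and $v=0$. Assume that $\chi\ne0$, and take
$e_1=H/|H|$. Then $\iota_{e_1}\tau=v_1$ lies in the plane $C_0\subset C$ fixed
by $\kappa$. We show that $v_1=0$.

We have $[y,z]=\chi(y)z$ with $\chi$ proportional to $\theta$, and $z$ lies in
the kernel of $B$. Hence \eqref{eq:besse} and \eqref{eq:moment} give
$\langle\Ric H,z\rangle=0$. By \eqref{eq:ricci},
$\langle v_1,\iota_z\tau_C\rangle=0$. Since $\tau_C$ is nondegenerate,
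$\iota_z\tau_C$ spans the line orthogonal to $z$ in $C_0$. Thus $v_1$ is a
multiple of $z$.

Let $e_0\in C$ be a unit vector orthogonal to $\jj$. The dual one-form is
invariant, and $de^0=-\chi\wedge e^0+f\,e^{23}$ for some $f\in\R$. The form
$e^{23}$ is closed because $\uu$ is unimodular. Therefore
$0=dde^0=f\,\chi\wedge e^{23}$, and $f=0$. Evaluating $d\psi=-*\tau$ on
$e_2,e_3$ and an orthonormal basis of $\jj$ gives
$v_1(e_0)=\pm\langle[e_2,e_3],e_0\rangle=0$. Since $z\notin\jj$, we conclude
that $v_1=0$.

Now $\tau$ and $\kappa$ are commuting elements of the stabilizer
$\mathfrak{su}(3)$ of $e_1$, acting on $P\oplus C\cong\mathbb C^3$. The
eigenvalues $0,i,-i$ of $\kappa$ are distinct, and the complex line $P$ is an
eigenspace. Hence $\tau$ preserves $P$, which means that $v=0$.
\end{proof}

\begin{proposition}\label{prop:abelian-three}
The nilradical is not $\R^3$.
\end{proposition}

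\begin{proof}
Suppose that $\n=\R^3$. It lies in a coassociative plane $C$, which is a
subalgebra. Put $\sigma=\tau|_\n$. By \eqref{eq:commuting},
$(\iota_y\varphi)|_\n=(\mathcal L_y\tau)|_\n=y\cdot\sigma$. Hence the map
$y\mapsto y\cdot\sigma$ from $\g$ to $\Lambda^2\n^*$ has kernel $C+\kk$ and is
onto. Since $m\geq2$, the algebra $\s$ acts nontrivially on $\n$. Since
$m\leq3$, its image has dimension at most six. The image is therefore
$\mathfrak{so}(3)$, $\mathfrak{so}(2,1)$, or $\mathfrak{sl}_2(\R)$ acting on
$\R^2\oplus\R$.

In the first two cases $\mathfrak z$ acts by scalars, and not trivially,
because $\theta\ne0$. The orbit of $\sigma$ is open, so $\sigma$ corresponds to
a nonnull vector for the invariant quadratic form. Its stabilizer then acts on
$\n$ with trace zero. Hence $\theta|_C=0$, and $C$ is unimodular. Apply
Lemma~\ref{lem:dilation} with $\jj=\n$ and with $Z$ a lift of an element of
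$\mathfrak z$ acting as $\frac12\Id$. It gives $\theta(Z_A)=\frac76$, whereas
$\theta(Z_A)=\theta(Z)=\frac32$.

In the last case, the summand $\ii=\R^2$ is an ideal of $\g$. If $m=2$, then
$\s=\mathfrak{su}(2)\oplus\s'$ with $\s'\subset\kk$ compact, which is
impossible. So $m=3$, and every closed invariant one-form is a multiple of
$\theta$. By \eqref{eq:plane}, $\chi_\ii$ is nonzero and vanishes on $C$. Hence
$\theta=c\chi_\ii$ and $\theta|_C=0$. Lemma~\ref{lem:coassociative}(ii),
applied to a lift of an element of $\mathfrak z$, gives $\Theta|_C=0$.
Therefore $\nu^2\leq|\tau_C|^2\leq\frac52$, contrary to Lemma~\ref{lem:plane}.
\end{proof}

\begin{proposition}\label{prop:heisenberg-three}
The nilradical is not $\h_3$.
\end{proposition}

\begin{proof}
Suppose that $\n=\h_3$, and let $z$ be a unit vector in its center. By
Lemma~\ref{lem:heisenberg}, the reductive algebra $\pi(\g)$ is not abelian.
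Since $\theta=2\tr\pi\ne0$, it is $\mathfrak{gl}_2(\R)$. The algebra
$\pi(\kk)$ is skew and fixes the nonzero form $\beta$ of
\eqref{eq:heisenberg}, so $\pi(\kk)=0$. A count of dimensions gives
$\ker\pi=\n+\kk$. Hence $\kk$ acts trivially on $\p/\n$, on $\n/\R z$ and on
$z$, and so $\kk=0$. The generalized eigenspaces of an element with
$\pi=\Id$ now give
\begin{equation*}
 \g=\mathfrak{gl}(V)\ltimes(V\oplus\R z),\qquad \dim V=2.
\end{equation*}
In particular $[y,z]=\frac12\theta(y)z$, and \eqref{eq:line} becomes
\begin{equation}\label{eq:three-halves}
 \varphi(z,H,\iota_z\tau)=\frac32.
\end{equation}
We compute the left side in a second way.

\smallskip\noindent\emph{Step 1: a coassociative subalgebra.}
Choose a basis of $V$ with $[x_1,x_2]=z$ and $\tau(z,x_2)=0$. Define
$N,E,Z\in\mathfrak{gl}(V)$ by $Nx_1=x_2$, $Nx_2=0$, $E=\diag(1,0)$ and
$Z=\diag(0,\frac12)$. The abelian subalgebra $\jj=\langle z,x_2,N\rangle$ is
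normalized by the hyperplane $\bb=\langle E,Z,x_1\rangle+\jj$. If $y\in\bb$ has
diagonal part $\diag(p,q)$, then \eqref{eq:commuting} gives
\begin{equation}\label{eq:borel}
 \varphi(y,z,x_2)=0,\qquad \varphi(y,z,N)=-2q\,\tau(z,N).
\end{equation}
The forms $\varphi(\cdot,z,x_2)$ and $\varphi(\cdot,z,N)$ are linearly
independent, so they cannot both vanish on $\bb$. Thus $\tau(z,N)\ne0$.

The kernel of $\sigma=\tau|_\jj$ is therefore spanned by $x_2+rz$ for some
$r$. Replace our choices by their images under $\exp(r\ad_{x_1})$, which
preserves $z$, $\jj$ and $\bb$. We may then assume that $\ker\sigma=\R x_2$.
The element $E$ acts on $z,x_2,N$ with weights $1,0,-1$, so it fixes $\sigma$.
By \eqref{eq:commuting}, $C=\jj+\R E$ is a unimodular coassociative
subalgebra. Moreover $[Z,E]=0$ and $\ad_Z|_\jj=\frac12\Id$, so
Lemma~\ref{lem:dilation} applies. It gives $\tau(A,C)=0$ and
$\theta(Z_A)=\frac76$. Since $\theta(Z)=1$ and $\theta(E)=2$, we have
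\begin{equation*}
 Z_A\equiv Z+\tfrac1{12}E\pmod\jj.
\end{equation*}

\smallskip\noindent\emph{Step 2: the vectors $z$ and $x_2$ are orthogonal.}
Let $y$ be the $A$-component of $x_1$, so that $x_1\equiv y+sE$ modulo $\jj$
for some $s$. Then $[Z_A,y]\equiv\frac1{12}(y+sE)$ modulo $\jj$. The form
$\varphi$ has no component in $\Lambda^2A^*\otimes C^*$. Since
$[\bb,x_2]\subset\jj$ and $\tau(A,C)=0$, we obtain
\begin{equation*}
 0=d\tau(Z_A,y,x_2)=-\frac s{12}\,\tau(E,x_2).
\end{equation*}
As $\tau_C$ is nondegenerate, $\tau(E,x_2)\ne0$. Hence $s=0$ and
$y\equiv x_1$ modulo $\jj$.

The operator $\ad_y$ is nilpotent on $\jj$, and $[y,E]\equiv-y$ modulo $\jj$.
Thus $\tr_C(y)=0$. Since $t=3Z_A$, Lemma~\ref{lem:coassociative}(i) gives
$y\perp Z_A$. By \eqref{eq:model}, the map
\begin{equation}\label{eq:isometry}
 A\longrightarrow\Lambda^2\jj^*,\qquad w\longmapsto(\iota_w\varphi)|_\jj,
\end{equation}
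is an isometry. It sends $Z_A$ to $-\sigma$, whose kernel is $\R x_2$. By
\eqref{eq:borel}, it sends $y\ne0$ to a form with kernel $\R z$. Orthogonal
nonzero two-forms on a three-dimensional space have orthogonal kernels, so
$z\perp x_2$.

\smallskip\noindent\emph{Step 3: the contradiction.}
Let $e_0\in C$ be a unit vector orthogonal to $\jj$, and extend $\sigma$ to $C$
by $\iota_{e_0}\sigma=0$. The self-dual form $(\iota_{Z_A}\varphi)|_C$ equals
$-(\sigma+*_C\sigma)$. By \eqref{eq:split} and $t=3Z_A$, the self-dual part of
$\tau_C$ is $\frac32(\sigma+*_C\sigma)$. Since $\tau_C$ restricts to $\sigma$
on $\jj$, it follows that $\tau_C=\sigma+2*_C\sigma$.

The form $*_C\sigma$ is a multiple of $e^0\wedge x_2$. By Step~2,
$\iota_z\tau=\iota_z\sigma$ and $\sigma=z\wedge\iota_z\sigma$. Using
\eqref{eq:isometry}, we obtain for $w\in A$
\begin{equation*}
 \varphi(w,z,\iota_z\tau)
 =\bigl\langle(\iota_w\varphi)|_\jj,\sigma\bigr\rangle
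 =-\langle w,Z_A\rangle.
\end{equation*}
For $w\in C$ both outer terms vanish. Taking $w=H$ gives
$\varphi(z,H,\iota_z\tau)=\theta(Z_A)=\frac76$, contrary to
\eqref{eq:three-halves}.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda\ne0$, we may assume \eqref{eq:eigenform}. By
Proposition~\ref{prop:solvable} and the discussion following \eqref{eq:m}, the
nilradical is $\R^3$, $\h_3$, or four-dimensional.
Propositions~\ref{prop:four}, \ref{prop:abelian-three} and
\ref{prop:heisenberg-three} exclude all of these. Hence $\lambda=0$, and
$|\tau|^2=7\lambda$ gives $\tau=0$. The metric is Ricci-flat by
\eqref{eq:bryant}. A homogeneous Ricci-flat manifold is flat
\cite{AlekseevskiiKimelfeld1975}.
\end{proof}

\section{A consequence and an example}\label{sec:examples}

\begin{corollary}\label{cor:flow}
A homogeneous solution of the Laplacian flow of closed $G_2$-structures which
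has the form $\varphi(t)=c(t)\varphi(0)$ is stationary and flat.
\end{corollary}

\begin{proof}
Differentiating at $t=0$ shows that $\varphi(0)$ is an eigenform. By
Theorem~\ref{thm:main} it is torsion-free and flat. The same holds for every
multiple $\varphi(t)$, so $\partial_t\varphi=0$.
\end{proof}

\begin{remark}
Homogeneity enters through \eqref{eq:divergence}, \eqref{eq:besse} and the
ideals of $\g$. Our argument does not decide whether inhomogeneous closed
eigenforms with nonzero torsion exist on noncompact manifolds.
\end{remark}

The last identity in \eqref{eq:ricci} is what forces equality in the
Hodge--Ricci inequality. The following standard example
\cite{Bryant2006,Lauret2017} shows that this identity and the conclusion of
Theorem~\ref{thm:main} both fail once a vector field is allowed in the soliton
equation.

\begin{example}\label{ex:soliton}
Consider the nilpotent Lie algebra with
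\begin{equation*}
 de^1=\cdots=de^5=0,\qquad de^6=e^{12},\qquad de^7=e^{13}.
\end{equation*}
The form \eqref{eq:model} is closed, with $\tau=e^{27}-e^{36}$ and
$d\tau=2e^{123}$. The derivation $D=\diag(1,1,1,2,2,2,2)$ acts on forms by
$D\cdot e^i=-D_{ii}e^i$, and
\begin{equation*}
 \Delta_\varphi\varphi=5\varphi+D\cdot\varphi.
\end{equation*}
Thus $\varphi$ is an expanding soliton. Here
\begin{equation*}
 \Ric=\tfrac12\diag(-2,-1,-1,0,0,1,1),\qquad T=\diag(0,1,1,0,0,1,1),
\end{equation*}
so $\tr(T\Ric)=0$, while $|d\tau|^2=4$. The right side of
\eqref{eq:hodge-ricci} also equals $4$, and it comes entirely from
$\ad_{e_1}\tau^\sharp=-2\,e_6\wedge e_7$.
\end{example}

\end{document}
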